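# Sharp stability in the quantitative Lovász criterion for Property B

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferber and Shapira proved that a non-2-colorable $n$-uniform hypergraph has at least $N=n\binom{2n-1}{n}$ ordered pairs of edges meeting in exactly one vertex, and that equality forces a copy of $K^n_{2n-1}$. We prove stability versions of this theorem. If there are at most $(1+\varepsilon)N$ such pairs and $\varepsilon\le c/n$, then the hypergraph contains all but an $O(\varepsilon/\sqrt{\log(1/\varepsilon)})$ fraction of the edges of some $K^n_{2n-1}$. This rate is best possible. For large $n$, we also show that the minimum number of such pairs in a $K^n_{2n-1}$-free non-2-colorable hypergraph is exactly $N+4(n-1)^2$.

## 1. Introduction

Throughout, $n\ge2$ and $H$ is an $n$-uniform hypergraph (an *$n$-graph*) on a finite vertex set $V$. We identify $H$ with its set of edges. An ordered pair $(X,Y)$ of edges is *simple* if $|X\cap Y|=1$, and $m_2(H)$ is the number of simple pairs. Put
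$$M=\binom{2n-1}{n},\qquad N=nM=\frac{(2n-1)!}{(n-1)!^2}.$$
The complete $n$-graph $K^n_{2n-1}$ is not 2-colorable. It has $M$ edges and $N$ simple pairs.

**Previous results.** Lovász [6] observed that a non-2-colorable hypergraph has a simple pair. Ferber and Shapira [4] proved that a non-2-colorable $n$-graph satisfies $m_2(H)\ge N$, a bound implicit in the work of Pluhár [8]. Their main theorem says that if $m_2(H)=N$, then $H$ contains $K^n_{2n-1}$. To my knowledge this is the best previous result, and no approximate version of it was known.

**New results.** For a non-2-colorable $H$ define
$$t(H)=m_2(H)-N,\qquad s(H)=\min_{U\subseteq V,\ |U|=2n-1}\bigl(M-|H[U]|\bigr).$$
Thus $s(H)$ is the least number of edges that must be added to create a $K^n_{2n-1}$. The Ferber–Shapira theorem is the case $t(H)=0$ of our first result.

**Theorem 1.** *Every non-2-colorable $n$-graph satisfies $s(H)\le3600\,t(H)$.*

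Our main result determines the true rate of stability.

**Theorem 2.** *There are absolute constants $c,C>0$ with the following properties.*

*(a) If $0<\varepsilon\le c/n$, then every non-2-colorable $n$-graph with $m_2(H)\le(1+\varepsilon)N$ satisfies*
$$s(H)\le C\,\frac{\varepsilon}{\sqrt{\log(1/\varepsilon)}}\,M .$$

*(b) If $2^{-n/5}\le\varepsilon\le c$, then some non-2-colorable $n$-graph with $m_2(H)\le(1+\varepsilon)N$ satisfies*
$$s(H)\ge c\,\frac{\varepsilon}{\sqrt{\log(1/\varepsilon)}}\,M .$$

Write $X+v$ and $X-v$ for $X\cup\{v\}$ and $X\setminus\{v\}$. Partition the vertex set of $K^n_{2n-1}$ as $A\cup\{y\}\cup B$ with $|A|=|B|=n-1$. Let $G_n$ be obtained by replacing the edges $A+y$ and $B+y$ with $A+z$ and $B+z$, where $z$ is a new vertex. Attaching a new vertex to an equipartition in this way is an idea of Erdős and Lovász [3].

**Theorem 3.** *For all sufficiently large $n$, every non-2-colorable $n$-graph with $m_2(H)\le N+5n^2$ contains $K^n_{2n-1}$ or $G_n$. The minimum of $m_2(H)$ over non-2-colorable $K^n_{2n-1}$-free $n$-graphs is exactly*
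$$m_2(G_n)=N+4(n-1)^2 .$$

Some restriction on $n$ is necessary: the Fano plane has 42 simple pairs, while $m_2(G_3)=46$.

**Tools.** We use Pluhár's random orderings [8], generated by independent uniform times as in Cherkashin and Kozik [2]. Besides the Chernoff and Hoeffding bounds, we use the following results. Logarithms are natural, $x_+=\max(x,0)$, and all implied constants are absolute.

* **(F1)** (Harris [5].) Increasing events are positively correlated under a product measure on a discrete cube.
* **(F2)** (See [1, §9.1].) The *odd graph* has the $n$-subsets of a $(2n-1)$-set as vertices, adjacent when they meet in one point. It is connected and $n$-regular, with eigenvalues $(-1)^i(n-i)$ for $0\le i<n$. The *Johnson graph* $J(2r,r)$ has the $r$-subsets of a $2r$-set as vertices, adjacent when they differ by one exchange. Its spectral gap is $2r$. So at least $2r(1-\gamma)|\mathcal S|$ edges leave any vertex set $\mathcal S$ of density $\gamma$.
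* **(F3)** (Talagrand [9].) Let $\mathcal A\subseteq\{0,1\}^r$ have density $\alpha\in(0,1)$, and let $d(x)$ count the neighbors of $x$ outside $\mathcal A$. For uniform $x$ and an absolute $c'>0$,
$$\mathbb E\bigl[1_{\mathcal A}(x)\sqrt{d(x)}\bigr]\ge c'\alpha(1-\alpha)\sqrt{\log(1/\alpha)}.$$
* **(F4)** (Pikhurko [7, Theorem 1.1].) For $2\le v\le|W|$, there is a family of $(v-1)$-subsets of $W$, of density at most $7/v$, such that every $v$-subset of $W$ contains a member.

## 2. Proof of Theorem 1

Let $H$ be non-2-colorable. In this section write $t=t(H)=\varepsilon N$.

A *defect* is a triple $(X,Y,x)$ such that $(X,Y)$ is a simple pair with common vertex $y$, the vertex $x$ lies in $Y-y$, and $X-y+x\notin H$. Let $D$ be the number of defects. We first bound $D$, and then use the expansion of the odd graph.

### 2.1 Random orderings

A *step* is a pair $(S,y)$ with $S\subset V$ and $y\in V\setminus S$. An ordering of $V$ *uses* this step if $S$ is the set of predecessors of $y$. A uniformly random ordering does so with probability
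$$\mu(S)=\int_0^1u^{|S|}(1-u)^{|V|-1-|S|}\,du .$$
Define
$$a(S,y)=|\{X\in H:y\in X\subseteq S+y\}|,\qquad b(S,y)=|\{Y\in H:y\in Y\subseteq V\setminus S\}|,$$
and let $\omega=ab$. A step with $\omega>0$ is a *conflict*.

An ordering *separates* a simple pair $(X,Y)$ if the last vertex of $X$ is the first vertex of $Y$. The number $Z$ of separated pairs is the sum of $\omega$ over the steps used. Each simple pair is separated with probability $1/N$. If some ordering had $Z=0$, then coloring the last vertex of each edge blue and all other vertices red would give a proper coloring. Hence
$$Z\ge1\ \text{ always},\qquad \mathbb E[Z-1]=\varepsilon. \tag{1}$$

Condition a random ordering on having $S$ as an initial segment. Let $g(S)$ be the probability that none of the first $|S|$ steps is a conflict. Let $h(S)$ be the probability that none of the remaining steps is a conflict. The two parts of the ordering are independent, so (1) gives $g(S)h(S)=0$. Also $g(\emptyset)=1$, $g(V)=0$, and
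$$g(S)>0\ \text{ and }\ \omega(S,y)=0\quad\Longrightarrow\quad g(S+y)>0. \tag{2}$$

Call $(S,y)$ a *descent* if $g(S)=0<g(S+y)$. Let $L(T)$ be the number of $y\in T$ for which $(T-y,y)$ is a conflict. Call a conflict $(S,y)$ *clean* if
$$\omega(S,y)=1,\qquad g(S)>0,\qquad h(S+y)\ge\tfrac12,\qquad L(S+y)\le2n .$$

**Lemma 4.** *The following sums over steps $(S,y)$ satisfy*
$$\text{(i) }\sum\mu(S)(\omega-1)_+\le\varepsilon,\qquad \text{(ii) }\sum_{\text{descents}}\mu(S)\le\varepsilon,\qquad \text{(iii) }\sum_{\text{unclean conflicts}}\mu(S)\,\omega\le6\varepsilon .$$

*Proof.* Along any ordering, the sum of $(\omega-1)_+$ is at most $Z-1$. This gives (i).

An ordering with $d$ descents passes from $g>0$ to $g=0$ exactly $d+1$ times. By (2), each such step is a conflict. Thus $d\le Z-1$, which gives (ii).

For (iii), we have $\sum\mu\omega=1+\varepsilon$ and
$$\sum_{\omega(S,y)=1}\mu(S)g(S)h(S+y)=\Pr(Z=1)\ge1-\varepsilon .$$
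Subtract the second sum from the first. Every step contributes a nonnegative amount to the difference. A conflict violating one of the first three conditions of cleanliness contributes at least $\mu\omega/2$. These conflicts therefore contribute at most $4\varepsilon$ to (iii).

Let $G(S)$ be the expected number of pairs separated in the first $|S|$ steps, given that $S$ is an initial segment. Counting the pairs separated before the last conflict gives
$$\sum_{\text{conflicts }(S,y)}\mu(S)G(S)h(S+y)\le\varepsilon. \tag{3}$$

Suppose $h(T)\ge1/2$ and $L=L(T)>2n$. List the conflicts ending at $T$ as $(T-y_j,y_j)$ for $1\le j\le L$. For each $j$, choose a pair $(X_j,Y_j)$ counted by $\omega(T-y_j,y_j)$. There are at least $L-n\ge n$ indices $i$ with $y_i\notin X_j$. For each such $i$, a random ordering of $T-y_i$ puts $y_j$ last in $X_j$, and so separates $(X_j,Y_j)$, with probability $1/n$. Hence $\sum_iG(T-y_i)\ge L$.

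Since $\mu(T-y_i)$ does not depend on $i$, (3) shows that the conflicts ending at such sets $T$ have total $\mu$-weight at most $2\varepsilon$. Every remaining unclean conflict is of this kind and has $\omega=1$. ∎

**Lemma 5.** *Let $F_1,\dots,F_q$ be nonempty sets, not necessarily distinct. Let $R$ contain each element independently with probability $u\le3/4$. With probability at least $1/100$, the number of $j$ with $F_j\subseteq R$ is different from $1$.*

*Proof.* We may assume that the union of the events $\{F_j\subseteq R\}$ has probability at least $0.99$. Take the shortest initial segment of these events whose union has probability at least $1/8$. That probability is at most $1/8+3/4$, so the union of the remaining events has probability at least $0.115$. By (F1), both unions occur with probability at least $0.115/8>1/100$. ∎

**Lemma 6.** $D\le3600\,nt$.

*Proof.* Define $\nu(S)$ by the same integral as $\mu(S)$, restricted to $[1/2,3/4]$. Then $\nu(S)\le\mu(S)$. Also $\nu(S)\le\mu(S+y)$ whenever $S+y\ne V$.

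Consider quadruples $(X,Y,S,x)$ in which $(X,Y)$ is a simple pair with common vertex $y$ and
$$X-y\subseteq S\subseteq V\setminus Y,\qquad x\in Y-y,\qquad a(S,x)\ne1 .$$
Let $\Sigma$ be the sum of $\nu(S)$ over these quadruples.

Fix a defect $(X,Y,x)$, and write $S=(X-y)\cup R$ with $R\subseteq V\setminus(X\cup Y)$. Every edge counted by $a(S,x)$ has a nonempty part in $R$, because $X-y+x\notin H$. By Lemma 5, this defect contributes at least
$$\frac1{100}\int_{1/2}^{3/4}u^{n-1}(1-u)^{n-1}\,du\ge\frac1{400N}.$$
Thus $\Sigma\ge D/(400N)$. For an upper bound, split the quadruples into three classes.

*Class 1: $(S,y)$ is unclean.* By Lemma 4(iii), these contribute at most $6n\varepsilon$.

*Class 2: $(S,y)$ is clean and $a(S,x)\ge2$.* Given $(S,x)$, there are at most $b(S,x)\le\omega(S,x)-1$ choices of $Y$. There are then at most $n$ choices of $y$, and $X$ is determined. By Lemma 4(i), these contribute at most $n\varepsilon$.

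*Class 3: $(S,y)$ is clean and $a(S,x)=0$.* Then $(S,x)$ is not a conflict. Neither is $(S+x,y)$, since the only edge counted by $b(S,y)$ contains $x$. Put $T=S+y$. By (2) we have $g(T+x)>0$, while $h(T)>0$ forces $g(T)=0$. So $(T,x)$ is a descent. Each descent arises from at most $2n$ quadruples, because $L(T)\le 2n$. By Lemma 4(ii), these contribute at most $2n\varepsilon$.

Therefore $D\le400N\cdot9n\varepsilon=3600\,nt$. ∎

### 2.2 Finding the almost complete subhypergraph

For a $(2n-1)$-set $U$, let $m_U=m_2(H[U])$, and let $D_U$ count the defects with $X\cup Y=U$. View $H[U]$ as an induced subgraph of the odd graph on $U$, with degrees $j(Y)$. The neighbors of $Y$ in the odd graph are the sets $(U\setminus Y)+x$ with $x\in Y$. Hence
$$D_U=\sum_{Y\in H[U]}j(Y)(n-j(Y))=nm_U-\sum_Yj(Y)^2 .$$

Let $\mathsf B$ be the vertex–edge incidence matrix of the odd graph. Then $\mathsf B\mathsf B^{\mathsf T}$ is $nI$ plus the adjacency matrix. By (F2), $\mathsf B^{\mathsf T}\mathsf B$ has eigenvalue $2n$ on constant vectors, and all its other eigenvalues are at most $2n-2$. Let $f$ be the indicator vector of the $m_U/2$ edges of our subgraph. It has mean $\alpha=m_U/N$, so
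$$\sum_Yj(Y)^2=\|\mathsf Bf\|^2\le\frac{m_U}2\bigl(2n\alpha+(2n-2)(1-\alpha)\bigr).$$
It follows that $D_U\ge m_U(1-m_U/N)$.

Sum over all $U$, and use $\sum_Um_U=m_2(H)\ge N$. For a set $U$ maximizing $m_U$ we obtain
$$n\bigl(M-|H[U]|\bigr)\le N-m_U\le D\le3600\,nt. \tag{4}$$
This proves Theorem 1. ∎

## 3. States and isoperimetry

Put $r=n-1$, and fix a $(2n-1)$-set $U$. A *state* is a triple $\sigma=(A,y,B)$ partitioning $U$, with $|A|=|B|=r$. It is *good* if both $A+y$ and $B+y$ are edges, and *bad* otherwise. There are $N$ states, of which $m_U$ are good.

The *slice* $\Omega_y$ consists of the states with middle entry $y$. Two of its states are adjacent if they differ by exchanging some $a\in A$ with some $b\in B$. Thus $\Omega_y\cong J(2r,r)$. We write $e(\cdot,\cdot)$ for the number of adjacent pairs between two disjoint sets of states.

Let $\partial_U$ be the number of adjacent good–bad pairs, summed over all slices. We claim that
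$$\partial_U\le3rD_U. \tag{5}$$
There are $Nr$ directed moves that exchange the middle entry of a state with an element of $B$. Exactly $D_U$ of them lead from a good state to a bad one. The same holds with $A$ in place of $B$. An exchange of $a$ and $b$ is a composition of three such moves:
$$(A,y,B)\to(A-a+y,a,B)\to(A-a+y,b,B-b+a)\to(A-a+b,y,B-b+a).$$
For uniform $(\sigma,a,b)$, each of the three is uniform among the moves of its type. Thus $\partial_U/(Nr^2)\le3D_U/(Nr)$, proving (5).

We also need to transfer (F3) to the Johnson graph.

**Lemma 7.** *There are absolute $c_0,\gamma_0>0$ such that the following holds. Let $\mathcal S$ be a vertex set of density $0<\gamma\le\gamma_0$ in $J(2r,r)$, and let $d(\sigma)$ count the neighbors of $\sigma$ outside $\mathcal S$. Then*
$$\sum_{\sigma\in\mathcal S}\sqrt{d(\sigma)/r}\ge c_0|\mathcal S|\sqrt{\log(1/\gamma)} .$$

*Proof.* Choose a uniform perfect matching of the ground set. Its transversals form an $r$-dimensional cube. Let $\alpha$ be the density of $\mathcal S$ in this cube, and let $\sigma,\sigma'$ be independent uniform points of the cube.

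The point $\sigma$ is uniform in $J(2r,r)$. Given $\sigma$, its expected number of cube-neighbors outside $\mathcal S$ is $d(\sigma)/r$. Jensen's inequality and (F3) give
$$\mathbb E\bigl[\sqrt{d(\sigma)/r}\mid\sigma\in\mathcal S\bigr]\ge c'\,\mathbb E\bigl[(1-\alpha)\sqrt{\log(1/\alpha)}\mid\sigma\in\mathcal S\bigr].$$
It suffices to show that $\mathbb E[\alpha\mid\sigma]=O(\gamma^{1/3})$ for every $\sigma$. For small $\gamma_0$, Markov's inequality then gives $\alpha\le\gamma^{1/4}\le1/2$ with conditional probability at least $1/2$.

Given $\sigma$, the distance $|\sigma\setminus\sigma'|$ equals $j$ with probability $b_j=2^{-r}\binom rj$. By symmetry, each of the $\binom rj^2$ sets at distance $j$ has probability $p(\sigma')=2^{-r}/\binom rj$. Cauchy–Schwarz with weights $1+(j-r/2)^2/r$ gives $\sum_j\sqrt{b_j}=O(r^{1/4})$. Hence
$$\sum_{\sigma'}p(\sigma')^{3/2}=2^{-r}\sum_j\sqrt{b_j}=O(2^{-r}r^{1/4}).$$
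Since $|\mathcal S|\le\gamma4^r/\sqrt r$, Hölder's inequality yields
$$\mathbb E[\alpha\mid\sigma]=\sum_{\sigma'\in\mathcal S}p(\sigma')\le|\mathcal S|^{1/3}\Bigl(\sum_{\sigma'}p(\sigma')^{3/2}\Bigr)^{2/3}=O(\gamma^{1/3}).\qquad∎$$

Decreasing $\gamma_0$, we assume that $\gamma_0\le1/4$ and $c_0\sqrt{\log(1/\gamma_0)}\ge1$.

## 4. Proof of Theorem 2(a)

The constant $c$ is chosen last, and sufficiently small.

Deleting edges cannot increase $m_2$ or decrease $s$. So we may assume that $H$ is edge-minimal non-2-colorable. Then every edge $X$ is the first member of a simple pair. Indeed, in a proper coloring of $H\setminus\{X\}$ the edge $X$ is monochromatic. Recoloring one of its vertices must create a monochromatic edge that meets $X$ only in that vertex.

We may assume $s(H)>0$. Then Theorem 1 gives $1\le t(H)\le cM$, so $n$ is as large as we wish.

Fix $U$ as in (4). Let $\mathcal B$ be the set of bad states, and write $|\mathcal B|=\beta N$. Let $\Lambda$ be the number of simple pairs whose union is not $U$. By (4),
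$$s(H)/M\le\beta\le D/N\le3600c,\qquad \Lambda\le(\varepsilon+\beta)N. \tag{6}$$
Our goal is to show that $\Lambda$ is at least of order $|\mathcal B|\sqrt{\log(1/\beta)}$.

Vertices not in $U$, and edges disjoint from $U$, are called *outside*. For an edge $F$ put $i(F)=|F\setminus U|$. Call $F$ *crossing* if $1\le i(F)\le n-1$. By minimality, there are at most $\Lambda$ outside edges.

### 4.1 The bad states have a large boundary

Each non-edge in $U$ causes at most two bad states in a given slice. By (4), each slice therefore contains at most $2|\mathcal B|/n$ bad states. Their density in the slice is at most $4\beta$.

Call $\Omega_y$ *regular* if it has at most $\gamma_0r|\Omega_y|/4$ adjacent good–bad pairs. By (5) and (6), at most one eighth of the slices are irregular. So the set $\mathcal B^*$ of bad states in regular slices satisfies $|\mathcal B^*|\ge|\mathcal B|/2$.

Fix a regular slice. A *face* is a set of its states of the form $\{Q\subseteq A\}$ or $\{Q\subseteq B\}$, where $\emptyset\ne Q\subseteq U-y$. Every face has density at most $1/2$.

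Start with $\mathcal G$ equal to the set of good states of the slice, and with $\mathcal D=\emptyset$. Whenever a face $\Phi$ violates
$$e(\mathcal G\cap\Phi,\ \mathcal G\setminus\Phi)\ge\tfrac r4|\mathcal G\cap\Phi|, \tag{7}$$
move $\mathcal G\cap\Phi$ from $\mathcal G$ to $\mathcal D$. This process terminates, and it preserves the inequality $e(\mathcal D,\mathcal G)\le r|\mathcal D|/4$.

Put $\mathcal S=\Omega_y\setminus\mathcal G$. At any stage when $\mathcal S$ has density at most $3/4$, (F2) gives
$$\tfrac r2|\mathcal S|\le e(\mathcal S,\mathcal G)\le\tfrac r4\gamma_0|\Omega_y|+\tfrac r4|\mathcal S| .$$
So its density is then at most $\gamma_0\le1/4$. The initial density is at most $4\beta$, and each move adds at most $1/2$. By induction, the density stays at most $\gamma_0$.

From now on $\mathcal G$, $\mathcal D$ and $\mathcal S$ denote the final sets. For $\sigma\in\mathcal S$ define
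$$k(\sigma)=e(\{\sigma\},\mathcal G)/r\le n .$$
Cauchy–Schwarz gives $\sum_{\sigma\in\mathcal D}\sqrt{k(\sigma)}\le|\mathcal D|/2$. This is at most half of the lower bound that Lemma 7 gives for $\mathcal S$. The bad states of the slice must supply the other half. The function $x\sqrt{\log(1/x)}$ increases on $(0,1/4]$, so summing over the regular slices gives
$$\sum_{\sigma\in\mathcal B^*}\sqrt{k(\sigma)}\ge\frac{c_0}4|\mathcal B|\sqrt{\log\frac1{4\beta}}. \tag{8}$$

We will prove the upper bound
$$\sum_{\sigma\in\mathcal B^*}\sqrt{k(\sigma)}=O(\Lambda). \tag{9}$$
This suffices. Together with (6) and (8), it gives $\beta\sqrt{\log(1/(4\beta))}=O(\varepsilon+\beta)$. As $\beta$ is small, we get $\beta\sqrt{\log(1/\beta)}=O(\varepsilon)$. In particular $\beta\le\sqrt\varepsilon$, and therefore
$$s(H)/M\le\beta=O\bigl(\varepsilon/\sqrt{\log(1/\varepsilon)}\bigr).$$

### 4.2 Side edges

A *side edge* of $\sigma=(A,y,B)$ is a crossing edge $F$ with $F\cap U\subseteq A$ or $F\cap U\subseteq B$. Let $\mathcal F(\sigma)$ be the set of side edges of $\sigma$.

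**Lemma 8.**
$$\sum_{\sigma\in\mathcal B^*}\sum_{F\in\mathcal F(\sigma)}\frac{(k(\sigma)-i(F))_+}{i(F)}\le4\Lambda,\qquad \sum_{\sigma\in\mathcal B^*}\sum_{F\in\mathcal F(\sigma)}\frac{k(\sigma)}{i(F)^2}\le16\Lambda .$$

*Proof.* Fix a crossing edge $F$, and put $Q=F\cap U$ and $i=i(F)$. In a regular slice $\Omega_y$ with $y\notin Q$, consider the face $\Phi=\{Q\subseteq B\}$. Let $p_y$ be the number of states in $\mathcal G$ with $|Q\cap A|=1$.

Each of these $p_y$ states has exactly $i$ neighbors in $\Phi$, and no other state of $\mathcal G\setminus\Phi$ has any. So $e(\Phi,\mathcal G\setminus\Phi)=ip_y$. Each state of $\Phi$ has $r(i-1)$ neighbors within $\Phi$. Hence
$$r\sum_{\sigma\in\mathcal B^*\cap\Phi}(k(\sigma)-i)_+\le ip_y .$$
By (7) we have $r|\mathcal G\cap\Phi|\le4ip_y$, so also
$$r\sum_{\sigma\in\mathcal B^*\cap\Phi}k(\sigma)\le ip_y+r(i-1)|\mathcal G\cap\Phi|\le4i^2p_y .$$

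For each state counted by $p_y$, the pair $(F,A+y)$ is a simple pair counted by $\Lambda$. Each such pair arises for at most $n$ values of $y$. So the sum of $p_y$ over all $F$ and $y$ is at most $n\Lambda$.

Divide the two displayed inequalities by $ri$ and $ri^2$ respectively, and sum over $F$ and $y$. Treat the faces $\{Q\subseteq A\}$ in the same way. The lemma follows because $2n/r\le4$. ∎

Let $k_0\ge100$ be a large absolute constant. Call $\sigma\in\mathcal B^*$ *sparse* if
$$k(\sigma)\ge k_0,\qquad i(F)>\sqrt{k(\sigma)}\ \text{ for all }F\in\mathcal F(\sigma),\qquad \sum_{F\in\mathcal F(\sigma)}i(F)^{-2}\le1 .$$

States failing the first condition contribute at most $\sqrt{k_0}\,|\mathcal B|\le\sqrt{k_0}\,\Lambda$ to (9), since $\Lambda=t(H)+|\mathcal B|$. Among the other states, those failing the second condition contribute at most $8\Lambda$. This follows from Lemma 8, because $(k-i)/i\ge\sqrt k/2$ when $i\le\sqrt k$. Those failing the third condition contribute at most $16\Lambda$, again by Lemma 8. It remains to treat the sparse states.

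### 4.3 Sparse states force many simple pairs

Give the outside vertices independent uniform times in $[0,1]$, and order them by time. For a state $\sigma=(A,y,B)$, let $a_\sigma$ count the edges $X$ such that
$$y\in X,\qquad X\cap U\subseteq A+y, \tag{10}$$
and every vertex of $X\setminus U$ has time less than $1/2$. Define $b_\sigma$ in the same way, with $B$ in place of $A$ and with times greater than $1/2$.

For bad $\sigma$, the product $a_\sigma b_\sigma$ counts simple pairs $(X,Y)$ whose union is not $U$. A pair with $i(X)=i$ and $i(Y)=j$ can be counted for at most $\binom{i+j}{i}$ states, each time with probability $2^{-i-j}$. Therefore
$$\sum_{\sigma\in\mathcal B}\mathbb E[a_\sigma b_\sigma]\le\Lambda. \tag{11}$$

We need an error term to handle outside edges. Put $\tau_i=\frac12n^{-2/(3i)}$. Call a simple pair $(X,Y)$ an *obstruction* for $\sigma$ if:

* $X$ satisfies (10) and $Y$ is outside;
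* their common vertex is last in $X\setminus U$ and first in $Y$;
* this vertex has time at least $\tau_{i(X)}$.

Let $w(\sigma)$ be the expected number of obstructions for $\sigma$.

**Lemma 9.** $\sum_\sigma w(\sigma)=O(\Lambda/\sqrt n)$, *where the sum is over all states.*

*Proof.* Fix a simple pair $(X,Y)$ with $X$ crossing and $Y$ outside, and put $i=i(X)$. Condition (10) holds for $(n-i)\binom{n-1+i}{i}$ states. So the contribution of this pair is
$$(n-i)\binom{n-1+i}{i}\int_{\tau_i}^1u^{i-1}(1-u)^{n-1}du=\frac{n-i}{i}\Pr\bigl(\operatorname{Bin}(n+i-1,\tau_i)\le i-1\bigr).$$
We show that this is $O(n^{-1/2})$. Let $\lambda=(n+i-1)\tau_i$, so that $\lambda\ge n^{1/3}/2$.

Suppose $i\le n/8$. Then $\lambda\ge2i$. This is clear for $i\le\log n$, and for $i>\log n$ it follows from $\tau_i\ge1/4$. By Chernoff's bound, the contribution is at most $n\exp(-n^{1/3}/16)$.

Suppose $i>n/8$, and put $q=n-i$. If $q\le\sqrt n$, the contribution is at most $8/\sqrt n$. Otherwise, $\tau_i\ge\frac12-\frac{\log n}{3i}$ gives
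$$\lambda-(i-1)\ge q/2-3\log n\ge q/4 .$$
By Hoeffding's bound, the contribution is at most $(8q/n)\exp(-q^2/(16n))=O(n^{-1/2})$. ∎

**Lemma 10.** *Let $\sigma=(A,y,B)$ be sparse, and put $\kappa=\sqrt{k(\sigma)}/10$. If $A+y\notin H$, then*
$$\Pr(a_\sigma<\kappa)\le\tfrac18+w(\sigma).$$

*Proof.* Consider four events.

* **(E1)** No simple pair of outside edges is separated.
* **(E2)** No outside edge has all its times in $[0,1/5]$, or all its times in $[4/5,1]$.
* **(E3)** Every $F\in\mathcal F(\sigma)$ has at least $i(F)/10$ outside vertices with times in each of these two intervals.
* **(E4)** Either $a_\sigma\ge\kappa$, or every edge $X$ counted by $a_\sigma$ has an outside vertex with time at least $\tau_{i(X)}$.

The first two fail with probability at most $\Lambda/N$ and $2\Lambda5^{-n}$ respectively. Both quantities are small, by (6) and $N\le n4^n$. By Chernoff's bound and sparseness, (E3) fails with probability at most
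$$\sum_{F\in\mathcal F(\sigma)}2e^{-i(F)/40}\le\sup_{i>\sqrt{k_0}}2i^2e^{-i/40}.$$
For (E4), condition on the set of vertices with time less than $1/2$. This determines the edges counted by $a_\sigma$. Each has $i\ge1$ outside vertices, since $A+y\notin H$. All their times are below $\tau_i$ with probability $(2\tau_i)^i=n^{-2/3}$. So (E4) fails with probability at most $\kappa n^{-2/3}\le n^{-1/6}$.

Thus, for large $k_0$ and small $c$, all four events hold with probability at least $7/8$. Suppose that they hold and that $a_\sigma<\kappa$. It suffices to find an obstruction.

Color $A+y$ red and $B$ blue. Process the outside vertices in increasing time. Color each one red unless this would complete a red edge, in which case color it blue. No edge becomes red, so some edge $Y$ is blue. Each blue outside vertex $z$ has a *witness*: an edge $X_z$ whose last outside vertex is $z$ and whose other vertices are all red. Distinct vertices have distinct witnesses. Every witness is an outside edge, a side edge, or an edge satisfying (10).

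If $z$ has time at most $1/5$, then (E2) and (E3) exclude the first two possibilities, so $X_z$ is counted by $a_\sigma$. Hence fewer than $\kappa$ blue outside vertices have time at most $1/5$. By (E3) and sparseness, every side edge has more than $\kappa$ outside vertices with such times. So $Y$ is not a side edge. Since $Y\cap U\subseteq B$, it must be an outside edge.

Let $z$ be the first vertex of $Y$. Then $X_z\cap Y=\{z\}$. By (E1), $X_z$ is not outside. By (E2), $z$ has time less than $4/5$, so by (E3), $X_z$ is not a side edge. Thus $X_z$ satisfies (10). If $z$ had time less than $\tau_{i(X_z)}$, then $X_z$ would be counted by $a_\sigma$ and would violate (E4). Hence $(X_z,Y)$ is an obstruction. ∎

Write $\bar\sigma=(B,y,A)$. Exchanging the two sides and reversing time, the same proof shows that $\Pr(b_\sigma<\kappa)\le1/8+w(\bar\sigma)$ if $B+y\notin H$.

By Lemma 9, only $O(\Lambda/\sqrt n)$ states have $w(\sigma)+w(\bar\sigma)>1/8$. Since $k(\sigma)\le n$, they contribute $O(\Lambda)$ to (9).

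Let $\sigma$ be any other sparse state, and note that $\kappa\ge1$. If $A+y\in H$, then $a_\sigma\ge1$ always. Otherwise $a_\sigma\ge\kappa$ with probability at least $3/4$. The same holds for $B+y$ and $b_\sigma$. At least one of $A+y$ and $B+y$ is not an edge, so $a_\sigma b_\sigma\ge\kappa$ with probability at least $1/2$. Therefore
$$\mathbb E[a_\sigma b_\sigma]\ge\sqrt{k(\sigma)}/20 .$$
By (11), these states contribute at most $20\Lambda$. This proves (9), and with it Theorem 2(a). ∎

## 5. Proof of Theorem 3

**Properties of $G_n$.** Let $n\ge3$ and $U=A\cup\{y\}\cup B$. In any 2-coloring, one color class in $U$ has at least $n$ vertices. If it contains no edge of $G_n$, it must equal $A+y$ or $B+y$. Then $A$ and $B$ are monochromatic in opposite colors, so $A+z$ or $B+z$ is monochromatic. Hence $G_n$ is not 2-colorable. It has exactly $M$ edges and they cover $2n$ vertices, so it is $K^n_{2n-1}$-free.

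Deleting $A+y$ and $B+y$ destroys $2n-1$ unordered simple pairs. Each new edge meets $n(n-1)$ of the remaining old edges in one vertex, and the two new edges form one further pair. Thus
$$t(G_n)=2\bigl(2n(n-1)+1-(2n-1)\bigr)=4(n-1)^2 .$$

**The structure of $H$.** Let $n$ be large and $t(H)\le5n^2$. We may assume that $H$ is edge-minimal. Theorem 2(a) with $\varepsilon=5n^2/N$ gives $s:=s(H)=O(\sqrt n)$. Choose $U$ attaining $s$, and use the terminology of Section 4. Then
$$\Lambda\le5n^2+2ns=5n^2+O(n^{3/2}).$$

A crossing edge with $i$ outside vertices meets exactly $p_i=(n-i)\binom{n-1+i}{i}$ of the $n$-subsets of $U$ in one point. Its simple pairs with edges of $H[U]$ contribute at least $2(p_i-s)$ to $\Lambda$. We have $p_1=n(n-1)$, and $p_i\ge n^3/6$ for $2\le i\le n-1$. So there are at most two crossing edges, and each has exactly one outside vertex.

There are at most $\Lambda$ outside edges, and $\Lambda2^{3-n}<1$. A random coloring therefore shows that any precoloring of at most two outside vertices extends to a coloring of $V\setminus U$ with no monochromatic outside edge.

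If $s=0$ we are done. Otherwise let $X$ be any $n$-subset of $U$ that is not an edge. Color $X$ red and $U\setminus X$ blue. No edge inside $U$ is monochromatic, and each crossing edge forbids at most one color at its outside vertex. Since $H$ is not 2-colorable, the crossing edges must forbid both colors at a single vertex $z$.

So the crossing edges are $A+z$ and $B+z$, where one of $A,B$ lies in $X$ and the other equals $U\setminus X$. Writing $U=A\cup\{y\}\cup B$, we get $X\in\{A+y,B+y\}$. This holds for every non-edge $X$ in $U$. Hence $H$ contains $G_n$. The formula for the minimum follows, because $m_2$ is monotone under adding edges. ∎

## 6. Proof of Theorem 2(b)

For small $c$, the hypothesis forces $n$ to be large. Let $k_1$ be a large absolute constant. Take an integer $k$ with $k_1\le k\le n/2$, and put $m=\lfloor\sqrt k\rfloor$. Choose disjoint sets $K,W,Z$ with
$$|K|=k,\qquad |W|=2n-1-k,\qquad |Z|=m,$$
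and let $U=K\cup W$.

### Covering families

For $1\le j\le m$ put $w_j=n-k+m-j$, so that $n/2\le w_j\le|W|/2$. We claim that there is a family $\mathcal T_j$ of $(w_j-j)$-subsets of $W$, of density at most $(28j/n)^j$, such that every $w_j$-subset of $W$ contains a member.

Order $W$, and write $w_j=v_1+\dots+v_j$ with each $v_h\ge n/(4j)$. For each $h$, take the family given by (F4) for $v=v_h$, and apply an independent uniform permutation of $W$ to it. Split each $(w_j-j)$-subset of $W$ into consecutive blocks of sizes $v_1-1,\dots,v_j-1$. Put the subset in $\mathcal T_j$ if every block lies in the corresponding family.

Splitting a $w_j$-set into consecutive blocks of sizes $v_1,\dots,v_j$ shows that it contains a member of $\mathcal T_j$. The expected density of $\mathcal T_j$ is at most $\prod_h(7/v_h)\le(28j/n)^j$. This proves the claim.

### The hypergraph

Let $H$ have three types of edges:

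1. the $n$-sets $X\subseteq U$ with $|K\setminus X|\ge m$;
2. all $n$-subsets of $W\cup Z$;
3. for each $1\le j\le m$, the sets $I\cup P\cup Q$ with $I\in\binom K{k-m+j}$, $P\in\binom Zj$ and $Q\in\mathcal T_j$.

We check that $H$ is not 2-colorable. Given a coloring, let $b_W,b_K,b_Z$ be the numbers of blue vertices in the three parts. By symmetry between the colors, assume $b_W+b_K\le n-1$. If $b_W+b_Z\ge n$, there is a blue edge of type 2.

Otherwise $\ell:=n-1-b_W\ge\max(b_K,b_Z)$, and $W$ has $n-k+\ell$ red vertices. If $\ell\ge m$, a red $n$-subset of $U$ using as many vertices of $W$ as possible is an edge of type 1. If $\ell=m-j<m$, then $K$, $Z$ and $W$ have at least $k-m+j$, $j$ and $w_j$ red vertices respectively. This gives a red edge of type 3.

### Counting simple pairs

The number of $n$-subsets of $U$ omitting exactly $\ell$ vertices of $K$ is
$$E_\ell=\binom k\ell\binom{2n-1-k}{n-k+\ell}.$$
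For $1\le\ell\le m$,
$$\frac{E_{\ell-1}}{E_\ell}=\frac{\ell}{k-\ell+1}\cdot\frac{n-k+\ell}{n-\ell}\in\Bigl[\frac{\ell}{2k},\frac{2m}{k}\Bigr]. \tag{12}$$
Since $m^2\le k$, the number $q_j$ of type 3 edges with parameter $j$ satisfies
$$q_j\le\frac{m^j}{j!}\Bigl(\frac{28j}n\Bigr)^jE_{m-j}\le\frac1{j!}\Bigl(\frac{56j}n\Bigr)^jE_m .$$
Using $\binom{n-1+j}{j}\le(2en/j)^j$, we obtain
$$\sum_{j=1}^mq_j\binom{n-1+j}{j}=O(E_m). \tag{13}$$

The simple pairs are now bounded as follows.

* There are at most $N$ simple pairs of type 1 edges.
* Two edges of type 2 share at least $k-m+1\ge2$ vertices. Two edges of type 3 share at least $k-2m\ge2$ vertices.
* A type 1 edge $X$ omits at most $n-1$ vertices of $W\cup Z$, with equality only if $|K\setminus X|=m$. So there are at most $2nE_m$ simple pairs between types 1 and 2.
* A type 3 edge with parameter $j$ omits exactly $n-1+j$ vertices from each of $U$ and $W\cup Z$. So it meets at most $2n\binom{n-1+j}{j}$ edges of types 1 and 2 in one vertex.

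Put $f(k)=E_m/M$. By (13), there is an absolute $C_1\ge1$ such that
$$t(H)\le C_1f(k)N. \tag{14}$$

### Distance from a complete hypergraph

The quantity $f(k)$ is the probability that a uniform $n$-subset of $U$ omits exactly $m$ vertices of $K$. Exposing these vertices one at a time gives, for large $k_1$,
$$4^{-k}\le f(k)\le\binom km(2/3)^{k-m}\le2^{-k/2}. \tag{15}$$

By (12), the set $U$ has at least $E_{m-1}\ge E_m/(4\sqrt k)$ non-edges. Any other $(2n-1)$-set contains at most $\binom{2n-2}{n}\le M/2$ edges of type 1. The total number of edges of types 2 and 3 is at most $2^{m-k}M+O(E_m)\le M/4$. So any other $(2n-1)$-set has at least $M/4$ non-edges. Therefore
$$s(H)\ge\frac{f(k)}{4\sqrt k}M. \tag{16}$$

Finally, choose the least $k\ge k_1$ with $C_1f(k)\le\varepsilon$. By (15) and $2^{-n/5}\le\varepsilon\le c$, such a $k$ exists and satisfies $k_1<k\le n/2$. Minimality gives $C_1f(k-1)>\varepsilon$, so $k=O(\log(1/\varepsilon))$.

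Replacing $k-1$ by $k$ with $\ell$ fixed multiplies $E_\ell$ by at least $\frac{n-k+1+\ell}{2n-k}\ge\frac14$. By (12), increasing $\ell$ up to $m$ only increases $E_\ell$. Hence $f(k)\ge f(k-1)/4>\varepsilon/(4C_1)$. Now (14) and (16) prove Theorem 2(b). ∎

## 7. Larger values of ε

I do not know whether the hypothesis $\varepsilon\le c/n$ in Theorem 2(a) can be relaxed to $\varepsilon\le c$. The following weaker conclusion holds with no restriction. In particular, $m_2(H)=(1+o(1))N$ forces $M^{1-o(1)}$ edges on some $2n-1$ vertices.

**Proposition 11.** *If $H$ is non-2-colorable and $m_2(H)\le(1+\varepsilon)N$, then some $2n-1$ vertices span at least $\frac12e^{-O(\varepsilon n)}M$ edges.*

*Proof.* Every vertex set $\mathcal S$ of density $\gamma>0$ in $J(2r,r)$ satisfies
$$r|\mathcal S|\log(1/\gamma)=O\bigl(e(\mathcal S,\mathcal S^c)\bigr).$$
For $\gamma\le\gamma_0$ this follows from Lemma 7 and Cauchy–Schwarz. For $\gamma>\gamma_0$ it follows from (F2).

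Apply this to the set of good states in every slice of every $U$. These sets have total size $m_2(H)\ge N$. By (5) and Lemma 6, their total boundary is at most $3rD=O(rn\varepsilon N)$. So in some slice the good states have density $\gamma\ge e^{-O(\varepsilon n)}$. They give $\gamma\binom{2n-2}{n-1}\ge\gamma M/2$ distinct edges $A+y$ inside one set $U$. ∎
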